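\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Interpolation in arbitrary H\"ormander algebras]
{A geometric characterization of interpolation in arbitrary H\"ormander algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $\Omega\subset\C^n$ be a pseudoconvex domain and $p:\Omega\to[1,\infty)$ a weight in the sense of H\"ormander (Definition \ref{defweight}). The holomorphic functions such that $|f|\le e^{Bp}$ for some $B>0$ form an algebra $A_p(\Omega)$. On $\C^n$, the weight $1+|z|$ gives the functions of exponential type, and $|\Im z|+\ln(e+|z|^2)$ gives the Fourier transforms of compactly supported distributions.

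A discrete set $V\subset\Omega$ is an \emph{interpolating variety} if every sequence $\{w_a\}_{a\in V}$ with $|w_a|\le e^{Bp(a)}$ for some $B$ is the restriction of a function of $A_p(\Omega)$. Two questions have been central since the work of Berenstein and Taylor \cite{Be-Ta}. How can one tell from the position of its points that $V$ is interpolating? And when it is not, which sequences are restrictions?

Analytic answers to the first question are known for general weights \cite{Be-Li1,Be-Li,Li,Li-Vi}. They require functions of $A_p(\Omega)$ that vanish on $V$ and satisfy suitable lower bounds. The model for a geometric answer is the next theorem, in which $N(z,R)=\sum_{b\in V\setminus\{z\}}\ln^+(R/|z-b|)$.

\begin{theorem}\label{BL}\cite[Corollary 4.8]{Be-Li}
Let $p$ be a radial weight on $\C$ with $p(2z)\le Cp(z)$. Then $V$ is interpolating if and only if, for some $A>0$, we have $N(0,R)\le Ap(R)$ for all $R>0$ and $N(a,|a|)\le Ap(a)$ for all $a\in V$.
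\end{theorem}

Other weights have been treated one class at a time. After Ehrenpreis and Malliavin \cite{Eh-Ma} and Squires \cite{Sq}, the non-quasianalytic Beurling weights $|\Im z|+\omega(|z|)$ were settled by Massaneda, Ortega-Cerd\`a and Ouna\"{\i}es \cite{MOO1}. Ouna\"{\i}es \cite{Ou1} dealt with weights whose Laplacian is suitably bounded below, and Bruna and Pascuas \cite{Br-Pa} with the Korenblum algebra of the disc. For $n\ge2$ there are necessary conditions and sufficient conditions (see \cite{Ha-Ma}), but we know of no geometric characterization, even for exponential type. As for the second question, Ouna\"{\i}es \cite{Ou2} described the restrictions by divided differences when $p$ is as in Theorem \ref{BL} and $N(0,R)\le Ap(R)$. Finite unions of interpolating sequences are treated in \cite{MOO2}.

This paper answers the first question for every weight, every domain and every dimension. The discs of Theorem \ref{BL} have to be replaced by domains whose shape is dictated by the weight. After passing to an equivalent weight, we can find at each point $a$ a supporting function $h_a\le p$, with $h_a(a)=p(a)$, which is pluriharmonic where it is finite (Lemma \ref{support} and Proposition \ref{exist}). We call
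\[
S_a=\text{the component of }\{p<2h_a\}\text{ containing }a
\]
the \emph{section} of $p$ at $a$, borrowing a word from the theory of convex functions. The sections do not depend on $V$. For a convex weight, the graph of $h_a$ is a tangent plane. For a radial weight in one variable, $S_a$ is an annulus.

\begin{theorem}\label{intromain}
For $n=1$, a discrete set $V$ is interpolating for $A_p(\Omega)$ if and only if there is $A>0$ such that
\[
\sum_{b\in V\cap S_a,\ b\ne a}g_{S_a}(a,b)\le Ap(a)\qquad\text{for all }a\in V,
\]
where $g_{S_a}$ is the Green function of $S_a$. For any $n$, it is interpolating if and only if there is $A>0$ such that
\[
\sum_{|t|<1,\ \varphi(t)\in V\setminus\{a\}}\ln\frac1{|t|}\le Ap(a)
\]
for all $a\in V$ and all analytic discs $\varphi$ in $S_a$ with $\varphi(0)=a$.
\end{theorem}

In one variable we go further and allow arbitrary multiplicities. For every weight we obtain a condition under which the restrictions are described by divided differences, as in \cite{Ou2}. Given a natural bound on the local number of points, this condition is also necessary (Theorem \ref{trace}). A characterization of all interpolating multiplicity varieties follows (Theorem \ref{mult}). The condition can also be written without sections, using the Green function of the Schr\"odinger operator $-\Delta+2\Delta p/p$. For $n\ge2$ we consider simple points only.

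The main work lies in the sufficiency. The proofs in \cite{Be-Or,Ha-Ma,MOO1,Ou1,Ou2} use the method of H\"ormander and Bombieri \cite{Bo}, and construct a global singular weight from special features of $p$. We work inside one section at a time. The function $e^{\lambda h_a}$ equals $e^{\lambda p}$ at $a$, but it is at most $e^{3\lambda p/4}$ near the boundary of $S_a$. This gain grows with $\lambda$, while all our losses are of the form $e^{Cp}$ with $C$ fixed. A solution in $S_a$ can therefore be cut off and corrected with a very small error, and a Neumann series removes the errors. No lower bound on $\partial\bar\partial p$ is needed.

The solutions in the sections come from the disc formula of Poletsky \cite{Po} and L\'arusson and Sigurdsson \cite{La-Si}, and from the Ohsawa--Takegoshi theorem. For Theorem \ref{trace} we also borrow the patching of Newton polynomials from \cite{Ou2} and the singular function of \cite{Be-Or,MOO1}. The closest precursor of our condition is the Carleson-type condition in a half-plane of \cite{MOO1}. Green functions and Jensen measures were applied to the related problem of zero sets by Khabibullin \cite{Kh}.

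Throughout, $A,B,C$ are positive constants which may vary from line to line. We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ when both $X\lesssim Y$ and $Y\lesssim X$. Open balls are denoted by $\B(z,t)$, or $D(z,t)$ if $n=1$. Unmarked integrals are taken with respect to Lebesgue measure.

\section{Preliminaries and definitions.}

\begin{definition}\label{defweight}\cite{Ho2}
A plurisubharmonic function $p:\Omega\to[1,\infty)$ is a \emph{weight} if there is $K\ge1$ such that
\begin{itemize}
\item[(a)] $\ln(1+|z|^2)\le Kp(z)$,
\item[(b)] if $z\in\Omega$ and $|\zeta-z|\le e^{-Kp(z)}$, then $\zeta\in\Omega$ and $p(\zeta)\le Kp(z)$.
\end{itemize}
We call $p$ \emph{regular} if it is also locally Lipschitz, with $|\nabla p|\le e^{Cp}$ almost everywhere.
\end{definition}

The constant $K$ may be increased at will. In (b) we also have $p(z)\le Kp(\zeta)$: if $p(\zeta)\le p(z)$, the two points can be exchanged. By the mean value inequality, a holomorphic $f$ belongs to $A_p(\Omega)$ as soon as $\int|f|^2e^{-Bp}<\infty$ for some $B$. If $p$ is regular and $\varepsilon>0$, then for all large $L$
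\begin{equation}\label{reg}
|\zeta-z|\le e^{-Lp(z)}\ \Longrightarrow\ |p(\zeta)-p(z)|\le\varepsilon .
\end{equation}
Two weights with $p\simeq p_0$ are called equivalent. They define the same algebra and the same interpolating varieties.

\begin{definition}\label{defsec}
Let $p$ be a regular weight and $Z\subset\Omega$. A \emph{system of sections} of $p$ over $Z$ is a family $\{S_a\}_{a\in Z}$ of pseudoconvex domains, $a\in S_a\subset\Omega$, each carrying a pluriharmonic function $h_a$, such that
\begin{itemize}
\item[(S1)] $\theta p\le h_a\le p$ on $S_a$, and $h_a(a)=p(a)$,
\item[(S2)] if $z\in S_a$ and $h_a(z)\ge\beta p(z)$, then $\B(z,e^{-Kp(z)})\subset S_a$.
\end{itemize}
Here $\theta,\beta\in(0,1)$ and $K$ are independent of $a$. By sections of an arbitrary weight we mean sections of an equivalent regular weight.
\end{definition}

\begin{lemma}\label{support}
Let $p$ be a regular weight and $\kappa>0$. For $a\in Z$ let $h_a=k_a+\kappa_a\ln|F_a|$, where $k_a$ is pluriharmonic in $\Omega$, $F_a$ is holomorphic in $\Omega$ and $\kappa_a\ge\kappa$. Assume that $h_a\le p$ and $h_a(a)=p(a)$. Then the components $S_a\ni a$ of the sets $\{p<2h_a\}$ form a system of sections over $Z$.
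\end{lemma}

\begin{proof}
The function $p-2h_a$ is plurisubharmonic on the pseudoconvex set $\Omega\setminus F_a^{-1}(0)$, so $S_a$ is pseudoconvex. Property (S1) holds with $\theta=1/2$.

Let $z\in S_a$ satisfy $h_a(z)\ge\frac34p(z)$. On $\B(z,e^{-Kp(z)})$ we have $h_a=h_a(z)+\kappa_a\ln|g|$, with $g$ holomorphic, $g(z)=1$ and $|g|\le e^{Kp(z)/\kappa}$. By the Schwarz lemma, $g$ has no zero in $\B(z,e^{-(K+K/\kappa)p(z)})$. In this ball $Kp(z)-h_a$ is a nonnegative harmonic function, whose value at the center is at most $Kp(z)$. Harnack's inequality and \eqref{reg} give $L$, independent of $a$ and $z$, such that $h_a\ge\frac58p(z)$ and $p<\frac54p(z)$ on $\B(z,e^{-Lp(z)})$. This ball lies in $S_a$, which proves (S2) with $\beta=3/4$.
\end{proof}

\begin{proposition}\label{exist}
Every weight is equivalent to a regular weight to which Lemma \ref{support} applies with $Z=\Omega$. In particular, every weight has a system of sections over $\Omega$.
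\end{proposition}

In this generality the $h_a$ solve an extremal problem. For the usual weights they can be written down.

\medskip
\noindent Examples. Let $\Omega$ be $\C^n$ or a ball centered at $0$, and consider a weight
\[
p(z)=k(z)+\omega(|z|),
\]
where $k\ge0$ is convex and $\omega(t)\ge0$ is a nondecreasing convex function of $\ln t$. Let $\omega'$ be the right derivative. If $\omega$ is not constant, replace it by $\max(\omega,\omega(t_0))$, where $t_0>0$ and $\omega'(t_0)>0$. Then the nonzero values of $t\omega'(t)$ are bounded below. The weight is regular by (b), since the slope of a nonnegative convex function is controlled by its size in a neighborhood. If $k_a$ is an affine function supporting $k$ at $a$, Lemma \ref{support} applies to
\[
h_a(z)=k_a(z)+\omega(|a|)+|a|\,\omega'(|a|)\ln\frac{|\langle z,a\rangle|}{|a|^2},
\]
the last term being omitted when $\omega'(|a|)=0$. This covers the following cases.
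\begin{itemize}
\item All radial weights, with no doubling assumption. For $n=1$, $S_a$ is the possibly degenerate annulus $\{p(|z|)<2p(|a|)+2|a|p'(|a|)\ln|z/a|\}$.
\item All convex weights, such as $1+|\Re z|^s+|\Im z|^t$ with $s,t\ge1$. The sections are convex.
\item The weights $|\Im z|+\omega(|z|)$, including the quasianalytic ones, for which $\int^\infty\omega(t)t^{-2}dt=\infty$.
\end{itemize}

\medskip
Let $V\subset\Omega$ be discrete, that is, without accumulation points in $\Omega$. An analytic disc in a domain $S$ is a holomorphic map $\varphi$ from a neighborhood of the closed unit disc into $S$.

\begin{definition}\label{count}
For an analytic disc $\varphi$ in $\Omega$, and for a domain $S\subset\Omega$ containing $a$, put
\[
N(\varphi)=\sum_{|t|<1,\ \varphi(t)\in V\setminus\{\varphi(0)\}}\ln\frac1{|t|},\qquad
N(a,S)=\sup\{N(\varphi):\ \varphi\text{ is a disc in }S,\ \varphi(0)=a\}.
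\]
Each $t$ is counted with the multiplicity of $\varphi$ at $t$.
\end{definition}

The disc formula for the Lelong functional \cite{Po,La-Si} states the following.
\begin{itemize}
\item[(P)] Let $G$ be the largest plurisubharmonic function $G\le0$ on $S$ such that $G(z)\le\ln|z-b|+O(1)$ near every $b\in(V\cap S)\setminus\{a\}$, the case $G\equiv-\infty$ being allowed. Then $G(a)=-N(a,S)$.
\end{itemize}
If $n=1$ and $S$ has a Green function $g_S(z,b)=-\ln|z-b|+O(1)$, this means that
\begin{equation}\label{green}
N(a,S)=\sum_{b\in V\cap S,\ b\ne a}g_S(a,b).
\end{equation}
A plane section always has a Green function. Otherwise it would be unbounded and the positive harmonic function $h_a$ would be constant, against (a) and (S1).

Here is the main result. Together with Proposition \ref{exist} and \eqref{green}, it contains Theorem \ref{intromain}.

\begin{theorem}\label{main}
Let $p$ be a weight on a pseudoconvex domain $\Omega\subset\C^n$, let $V\subset\Omega$ be discrete, and let $\{S_a\}$ be any system of sections over $V$. The following are equivalent.
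\begin{itemize}
\item[(i)] $V$ is an interpolating variety for $A_p(\Omega)$.
\item[(ii)] For some $A$, every analytic disc $\varphi$ in $\Omega$ with $\varphi(0)\in V$ satisfies $N(\varphi)\le A\int_0^{2\pi}p(\varphi(e^{is}))\,ds$.
\item[(iii)] For some $A$, $N(a,S_a)\le Ap(a)$ for all $a\in V$.
\end{itemize}
\end{theorem}

In two classical cases the sections can be chosen to be balls.

\begin{corollary}\label{balls}
Let $V\subset\C^n$ be discrete. Assume either that
\begin{itemize}
\item[(1)] $p(z)=(1+|z|^2)^{s/2}$, $s>0$, and $\tau_a=1+|a|$, or that
\item[(2)] $p(z)=|\Im z|+\ln(e+|z|^2)$, $V\subset\R^n$, and $\tau_a=p(a)$.
\end{itemize}
Then $V$ is interpolating if and only if $N(a,\B(a,\tau_a))\lesssim p(a)$ for $a\in V$.
\end{corollary}

\begin{proof}
Since $p\lesssim p(a)$ on $\B(a,\tau_a)$, the necessity follows from (ii). For the sufficiency we check that the balls $S_a=\B(a,\varepsilon\tau_a)$ are sections when $\varepsilon$ is small. On $S_a$ we have $p=p(a)(1+O(\varepsilon))$. It is enough to find pluriharmonic functions $h_a$ on $S_a$ with
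\[
h_a(a)=p(a),\qquad h_a=p(a)(1+O(\varepsilon)),\qquad p(z)-h_a(z)\ge c\,p(a)|z-a|^2/\tau_a^2 .
\]
Indeed (S1) is then clear. If $\beta=1-c\varepsilon^2/8$, then $h_a(z)\ge\beta p(z)$ forces $|z-a|\le\varepsilon\tau_a/2$, which gives (S2).

In case (1), take the second order Taylor polynomial of $p$ at $a$ with its Hermitian part removed. It is suitable because the eigenvalues of the Levi form at $a$ are $\simeq p(a)/\tau_a^2$, and the derivatives of order $j\le3$ are $O(p(a)/\tau_a^j)$ on $S_a$. In case (2), take
\[
h_a(z)=\ln\frac{|e+\langle z,a\rangle|^2}{e+|a|^2}+\frac{|\Im z|^2-|\Re z-a|^2}{p(a)} .
\]
The first term is at most $\ln(e+|z|^2)$ by the Cauchy--Schwarz inequality. Hence $p(z)-h_a(z)\ge|z-a|^2/p(a)$ for $|\Im z|\le p(a)/2$.
\end{proof}

\begin{remark}
Round discs do not suffice in (ii). For $p=|\Im z|+\ln(e+|z|^2)$ on $\C$, the set $i\Z$ satisfies (ii) for all discs $\varphi(t)=a+Rt$, because $N(\varphi)\le2R$. But it is not interpolating, since it violates the Blaschke condition in the upper half-plane (compare \cite{MOO1}).

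For $n\ge2$, no condition involving only distances can work. A real orthogonal map of $\C^2$ carries $\Z^2$ onto $(\Z+i\Z)\times\{0\}$. For $p=1+|z|$ the first set satisfies (ii), by Jensen's formula for $\prod_j\frac{\sin\pi(z_j-a_j)}{\pi(z_j-a_j)}$. The second fails (ii) on large discs of $\C\times\{0\}$.
\end{remark}

For the rest of this section $n=1$, and $V$ is a multiplicity variety: each $b\in V$ carries an integer $m_b\ge1$. The data are families $W=\{w_{b,l}\}_{b\in V,\,0\le l<m_b}$, and the restriction map is $\rho(f)=\{f^{(l)}(b)/l!\}$. To measure derivatives we need a unit of length.

\begin{definition}
A \emph{scale} is a function $r:\Omega\to(0,\infty)$ with $|\ln r|\lesssim p$, such that $|\zeta-z|\le8r(z)$ implies $\zeta\in\Omega$, $p(\zeta)\simeq p(z)$ and $r(z)/2\le r(\zeta)\le2r(z)$. We write $D_z=D(z,r(z))$ and $tD_z=D(z,tr(z))$.
\end{definition}

Scales always exist: for regular $p$, take $r=e^{-Lp}$ with $L$ large. For the weights on $\C$ considered in \cite{Be-Ta,Be-Li,Ou1}, which satisfy $p(\zeta)\lesssim p(z)$ for $|\zeta-z|\le1$, the usual choice is $r=1$.

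Fix a scale. Let $A_p(V)$ be the space of data such that, for some $B$,
\[
\sum_{l<m_b}|w_{b,l}|\,r(b)^l\le e^{Bp(b)}\qquad\text{for all }b\in V .
\]
Cauchy's inequalities on $2D_b$ give $\rho(A_p(\Omega))\subset A_p(V)$, and $V$ is called interpolating when equality holds. Let $\zeta_0,\dots,\zeta_k$ be a list of points of $V$ in which each $b$ occurs at most $m_b$ times. We denote by $W[\zeta_0,\dots,\zeta_k]$ the corresponding divided difference, that is, the coefficient of $z^k$ in the Hermite interpolation polynomial of degree at most $k$. Let $\tilde A_p(V)$ be the space of data such that, for some $B$,
\begin{equation}\label{dd}
r(a)^k\,|W[\zeta_0,\dots,\zeta_k]|\le e^{Bp(a)}\qquad\text{for all }a\in\Omega\text{ and all such lists in }D_a .
\end{equation}

Let $\sigma_b$ be the normalized area measure of $D_b$, and put
\[
\nu=\sum_bm_b\delta_b,\qquad \nu^*=\sum_bm_b\sigma_b .
\]
The second sum is locally finite, so $\nu^*$ has a locally bounded density. Given any system of sections over $\Omega$, our global condition is
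\begin{equation}\label{glob}
\exists A>0,\ \forall a\in\Omega,\qquad\int_{S_a}g_{S_a}(a,\zeta)\,d\nu^*(\zeta)\le Ap(a).
\end{equation}
When $p$ is smooth, let $\mathcal G$ be the Green function of $\mathcal L=-\Delta+2\Delta p/p$ in $\Omega$. It is the increasing limit of the Dirichlet Green functions of a smooth exhaustion, normalized by $\mathcal L\mathcal G(\cdot,\zeta)=2\pi\delta_\zeta$.

\begin{proposition}\label{pot}
Condition \eqref{glob} holds if and only if there is a subharmonic function $q$ on $\Omega$ such that
\begin{equation}\label{q}
|q|\lesssim p,\qquad\Delta q\ge2\pi\nu^* .
\end{equation}
If $p$ is smooth, it is also equivalent to $\int\mathcal G(a,\zeta)\,d\nu^*(\zeta)\lesssim p(a)$, $a\in\Omega$.
\end{proposition}

\begin{theorem}\label{trace}
For every weight and every scale, the following are equivalent.
\begin{itemize}
\item[(i)] $V$ satisfies \eqref{glob}.
\item[(ii)] $\nu(D_z)\lesssim p(z)$ for $z\in\Omega$, and $\rho(A_p(\Omega))=\tilde A_p(V)$.
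\end{itemize}
\end{theorem}

\begin{theorem}\label{mult}
For every weight and every scale, the multiplicity variety $V$ is interpolating if and only if it satisfies \eqref{glob} and
\begin{equation}\label{loc}
\exists A>0,\ \forall a\in V,\qquad\sum_{b\ne a}m_b\ln^+\frac{r(a)}{|a-b|}\le Ap(a).
\end{equation}
\end{theorem}

\begin{remark}
For $p$ as in Theorem \ref{BL} we may take $r=(1+|z|)/16$. Then \eqref{glob} is the hypothesis $N(0,R)\lesssim p(R)$ of \cite{Ou2}, with multiplicities counted. In one direction, apply Jensen's formula to $q$. In the other, spread each mass $m_b$ uniformly over $\{\,||z|-|b||<r(b)\}$ to get a radial measure $\mu\gtrsim\nu^*$, and take $q(z)=C\int\ln^+|z/\zeta|\,d\mu(\zeta)$. So for these weights Theorem \ref{trace} describes the same space as the main theorem of \cite{Ou2}, with the discs $D_a$ in place of concentric discs.
\end{remark}

\section{Proof of the main results.}

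We use two $L^2$ theorems. In both, $S\subset\C^n$ is a pseudoconvex domain and $\psi$ is plurisubharmonic on $S$.
\begin{itemize}
\item[(H)] \cite[Theorem 4.4.2]{Ho1} If $\eta$ is a $\bar\partial$-closed $(0,1)$-form with $\int_S|\eta|^2e^{-\psi}<\infty$, then $\eta=\bar\partial u$ with
\[
\int_S|u|^2e^{-\psi}(1+|z|^2)^{-2}\le\int_S|\eta|^2e^{-\psi}.
\]
\item[(OT)] \cite{Oh} If $\psi(a)>-\infty$, there is $g$ holomorphic in $S$ with $g(a)=1$ and
\[
\int_S|g|^2e^{-\psi}(1+|z-a|^2)^{-n-1}\le C_ne^{-\psi(a)},
\]
where $C_n$ depends only on $n$.
\end{itemize}
By (a), $1+|z-a|^2\le2e^{Kp(z)+Kp(a)}$. So for $S\subset\Omega$ the last estimate implies
\begin{equation}\label{ot}
\int_S|g|^2e^{-\psi-C_1p}\le e^{-\psi(a)+C_1p(a)},
\end{equation}
with $C_1$ depending only on $n$ and $K$.

\begin{proof}[Proof of Proposition \ref{exist}]
Apply \eqref{ot} in $\Omega$ with $\psi=(C_1+2)p$. The function $f=e^{p(a)}g$ satisfies $f(a)=e^{p(a)}$ and $\int|f|^2e^{-(2C_1+2)p}\le1$. By the mean value inequality, $|f|\le e^{Mp}$ with $M$ independent of $a$. Let $\mathcal F$ be the set of all holomorphic functions with $|f|\le e^{Mp}$, and put
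\[
p_0=\sup_{f\in\mathcal F}\ln|f| .
\]
This is the construction of associated weights \cite{Bi-Bo-Ta}. We have just seen that $p\le p_0\le Mp$. Cauchy's inequalities give $|\nabla f|\le e^{Cp}$ uniformly on $\mathcal F$. Hence $e^{p_0}$, and then $p_0$, is locally Lipschitz with a gradient bound of the same form. Thus $p_0$ is a regular weight. By Montel's theorem the supremum at $a$ is attained by some $F_a\in\mathcal F$, and we take $h_a=\ln|F_a|$.
\end{proof}

Whenever sections are used below, we replace $p$ by the regular weight to which they belong. We also take the same $K$ in Definitions \ref{defweight} and \ref{defsec}. The next lemma is standard (see \cite[Lemma 2.2.6]{Be-Ga}). In it, $\rho$ denotes restriction to $V$, with or without multiplicities.

\begin{lemma}\label{unif}
Let $E\subset\rho(A_p(\Omega))$ be a Banach space of data on which the coordinates are continuous. There is $B$ such that every element of the unit ball of $E$ is of the form $\rho(f)$ with $|f|\le e^{Bp}$.
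\end{lemma}

\begin{proof}
The sets $E\cap\{\rho(f):|f|\le e^{jp}\}$, $j\ge1$, cover $E$. They are convex and symmetric, and they are closed by Montel's theorem. By Baire's theorem one of them contains a ball centered at $0$. Since $p\ge1$, it remains only to increase $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) implies (ii). By Lemma \ref{unif} with $E=\ell^\infty(V)$, there are functions $f_a$ with $f_a(b)=\delta_{ab}$ on $V$ and $|f_a|\le e^{Bp}$, where $B$ does not depend on $a$. If $\varphi(0)=a$, Jensen's formula for $f_a\circ\varphi$ gives $N(\varphi)\le\frac B{2\pi}\int_0^{2\pi}p(\varphi(e^{is}))\,ds$.

\smallskip
(ii) implies (iii). If $\varphi$ is a disc in $S_a$ with $\varphi(0)=a$, then $h_a\circ\varphi$ is harmonic, and (S1) gives
\[
\int_0^{2\pi}p(\varphi(e^{is}))\,ds\le\frac1\theta\int_0^{2\pi}h_a(\varphi(e^{is}))\,ds=\frac{2\pi}\theta\,p(a).
\]

\smallskip
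(iii) implies (i). Let $\lambda\ge1$ be a parameter. In what follows the constants $C$ depend neither on $\lambda$ nor on the points of $V$.

\emph{Step 1: separation.} By (S2), $\B(a,e^{-Kp(a)})\subset S_a$. Testing (iii) on linear discs in this ball, we get $|a-b|\ge e^{-(K+A)p(a)}$ for distinct $a,b\in V$. So the balls $\B(a,\frac12e^{-(K+A)p(a)})$ are disjoint. Integrating $(1+|z|^2)^{-n-1}$ over them and using (a), we find that $\sum_ae^{-Cp(a)}<\infty$. As $p\ge1$, there is $C_0$ such that
\begin{equation}\label{sum}
\sum_{a\in V}e^{-C_0p(a)}\le\frac12 .
\end{equation}

\emph{Step 2: a solution in the section.} Fix $a\in V$, and let $G_a$ be the function given by (P) on $S_a$. Then $G_a\le0$ and $G_a(a)\ge-Ap(a)$. Apply \eqref{ot} in $S_a$ with $\psi=2\lambda h_a+2nG_a$. Since $e^{-2nG_a}$ is not integrable near the poles of $G_a$, we obtain a holomorphic function $g_a$ on $S_a$ such that $g_a(b)=\delta_{ab}$ for $b\in V\cap S_a$, and
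\begin{equation}\label{ga}
\int_{S_a}|g_a|^2e^{-2\lambda h_a-Cp}\le e^{-(2\lambda-C)p(a)} .
\end{equation}

\emph{Step 3: cutting off.} Put $E_a=\{z\in S_a:h_a(z)\ge\beta p(z)\}$ and $\delta(w)=e^{-Kp(w)}$. With $\mathcal X(t)=\min(1,(2-4t)^+)$, define
\[
\chi_a(z)=\sup_{w\in E_a}\mathcal X\Bigl(\frac{|z-w|}{\delta(w)}\Bigr),\qquad z\in\Omega .
\]
Then $\chi_a=1$ on $\B(w,\delta(w)/4)$ for every $w\in E_a$. A point $w$ contributes at $z$ only if $|z-w|<\delta(w)/2$, and in that case $\delta(w)\ge e^{-K^2p(z)}$. This has two consequences. First, $\chi_a$ is locally Lipschitz with $|\nabla\chi_a|\le e^{Cp}$. Second, by (S2), $\B(z,\frac12e^{-K^2p(z)})\subset S_a$ whenever $\chi_a(z)\ne0$, so the support of $\chi_a$ in $\Omega$ lies in $S_a$.

Extend $\chi_ag_a$ by zero to $\Omega$. The closed form $\bar\partial(\chi_ag_a)=g_a\bar\partial\chi_a$ vanishes outside $S_a\setminus E_a$, and on this set $h_a<\beta p$. By \eqref{ga},
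\[
\int_\Omega|g_a\bar\partial\chi_a|^2e^{-(2\lambda\beta+C)p}\le e^{-(2\lambda-C)p(a)} .
\]
By (H) and (a), there is $u_a$ such that $f_a=\chi_ag_a-u_a$ is holomorphic in $\Omega$ and
\begin{equation}\label{ua}
\int_\Omega|u_a|^2e^{-(2\lambda\beta+C)p}\le e^{-(2\lambda-C)p(a)} .
\end{equation}
Since $h_a\le p$, estimates \eqref{ga} and \eqref{ua} and the mean value inequality give
\begin{equation}\label{fa}
|f_a(z)|\le e^{(K\lambda+C)p(z)}\,e^{-(\lambda-C)p(a)},\qquad z\in\Omega .
\end{equation}

\emph{Step 4: the error on $V$.} Fix $\beta<\beta'<\gamma<1$. We claim that
\begin{equation}\label{err}
|f_a(b)-\delta_{ab}|\le e^{(\lambda\beta'+C)p(b)}\,e^{-(\lambda-C)p(a)},\qquad a,b\in V .
\end{equation}
By \eqref{reg} we can choose $L\ge K^2+3$ such that $\beta p\le\beta'p(b)$ on $Q_b=\B(b,e^{-Lp(b)})$, for every $b$.

Suppose first that $Q_b$ contains a point $w\in E_a$. The diameter of $Q_b$ is at most $\frac14e^{-K^2p(b)}\le\delta(w)/4$, so $\chi_a=1$ on $Q_b$. Hence $u_a$ is holomorphic on $Q_b$ and $f_a(b)-\delta_{ab}=-u_a(b)$. Now \eqref{err} follows from \eqref{ua} and the mean value inequality on $Q_b$.

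Suppose next that $Q_b\cap E_a=\emptyset$. Then $b\ne a$, and $h_a<\beta p$ on $Q_b\cap S_a$. By \eqref{ga} and \eqref{ua},
\[
\int_{Q_b}|f_a|^2e^{-(2\lambda\beta+C)p}\le e^{-(2\lambda-C)p(a)},
\]
and the mean value inequality for $f_a$ gives \eqref{err} again.

\emph{Step 5: removing the error.} Let $C$ be a constant for which \eqref{fa} and \eqref{err} hold. Take any $\lambda$ such that $\lambda(1-\gamma)\ge C+C_0$ and $\lambda(\gamma-\beta')\ge C$. Let $X_\lambda$ be the Banach space of sequences with norm $\|W\|=\sup_a|w_a|e^{-\lambda\gamma p(a)}$. By \eqref{sum},
\[
\sum_a|w_a|\,e^{-(\lambda-C)p(a)}\le\tfrac12\|W\| .
\]
Thus, by \eqref{fa}, the series $TW=\sum_aw_af_a$ converges locally uniformly to a function of $A_p(\Omega)$. By \eqref{err},
\[
|TW(b)-w_b|\le\tfrac12\|W\|\,e^{\lambda\gamma p(b)},\qquad b\in V .
\]
So $\|\rho T-I\|\le1/2$ on $X_\lambda$. Therefore $\rho T$ is invertible and $X_\lambda\subset\rho(A_p(\Omega))$. Since $\lambda$ can be taken arbitrarily large, $V$ is interpolating.
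\end{proof}

From now on $n=1$.

\begin{proof}[Proof of Proposition \ref{pot}]
Let $q$ satisfy \eqref{q}. By (S1), for a large $C$ the function $Ch_a-q$ is nonnegative and superharmonic in $S_a$. By the Riesz decomposition it majorizes the Green potential of $\nu^*$ in $S_a$. Evaluating at $a$ gives \eqref{glob}.

Conversely, assume \eqref{glob} and choose $\lambda$ with $\lambda(1-\beta)>A$. On $S_a$ put
\[
q_a=\lambda h_a-\int_{S_a}g_{S_a}(\cdot,\zeta)\,d\nu^*(\zeta).
\]
The potential is finite at $a$, so $q_a$ is continuous and $\Delta q_a=2\pi\nu^*$ in $S_a$. Define
\[
q(z)=\sup\{q_a(z):\ a\in\Omega,\ z\in S_a\}.
\]
Then $\lambda\beta p(z)<q_z(z)\le q(z)\le\lambda p(z)$. So the only indices $a$ that matter at $z$ are those with $h_a(z)>\beta p(z)$, and for them $S_a\supset D(z,e^{-Kp(z)})$. Every point of $\Omega$ is the center of a disc $D$ so small that $D\subset D(z,e^{-Kp(z)})$ for all $z\in D$. On such a disc,
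\[
q=\sup\{q_a:\ S_a\supset D\}.
\]
Let $P(z)=\int_D\ln|z-\zeta|\,d\nu^*(\zeta)$, which is continuous. The functions $q_a-P$ are harmonic in $D$ and uniformly bounded above. Their supremum is continuous by Harnack's inequality, hence subharmonic. This proves \eqref{q}.

Now let $p$ be smooth, and put $w=\int\mathcal G(\cdot,\zeta)\,d\nu^*(\zeta)$. If $w\le Cp$, then $\mathcal Lw=2\pi\nu^*$, and $q=2Cp-w$ satisfies
\[
\Delta q=2\pi\nu^*+2(C-w/p)\Delta p\ge2\pi\nu^* .
\]
Conversely, let $q$ satisfy \eqref{q} with $|q|\le Cp$. Then $\tilde w=3Cp-q$ lies between $2Cp$ and $4Cp$, and
\[
\mathcal L\tilde w\ge-3C\Delta p+2\pi\nu^*+4C\Delta p\ge2\pi\nu^* .
\]
The maximum principle on the domains of the exhaustion gives $w\le\tilde w\le4Cp$.
\end{proof}

For the last two theorems we need the functions
\[
\ell(z)=\sum_bm_b\ln^+\frac{r(z)}{|z-b|},\qquad
v(z)=\sum_bm_b\Bigl(\ln|z-b|-\int\ln|z-\zeta|\,d\sigma_b(\zeta)\Bigr).
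\]
The bracket vanishes outside $D_b$. Inside it equals $\ln t+(1-t^2)/2$, where $t=|z-b|/r(b)$. Hence $v\le0$, $\Delta v=2\pi(\nu-\nu^*)$, and $v=m_b\ln|z-b|+O(1)$ near $b$.

\begin{lemma}\label{schwarz}
Assume that $\nu(D_z)\lesssim p(z)$ on $\Omega$. Then $|v+\ell|\lesssim p$ outside $V$. Moreover, if $f$ is holomorphic in $\frac14D_z$, is bounded there by $M$, and vanishes on $V\cap\frac14D_z$ with the given multiplicities, then
\[
|f(z)|\le Me^{v(z)+Cp(z)}.
\]
\end{lemma}

\begin{proof}
The disc $2D_z$ is covered by a bounded number of discs $D_\zeta$ with $\zeta\in2D_z$, so $\nu(2D_z)\lesssim p(z)$. Only the points $b\in2D_z$ contribute to $v(z)$ and $\ell(z)$, and each of them contributes at most $m_b(\ln2+1/2)$ to $|v+\ell|$. For the second assertion we may suppose $z\notin V$. Jensen's formula gives
\[
\ln\frac{|f(z)|}M\le-\sum_bm_b\ln^+\frac{r(z)}{4|z-b|}\le-\ell(z)+\nu(D_z)\ln4\le v(z)+Cp(z).\qedhere
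\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
The inclusion $\rho(A_p(\Omega))\subset\tilde A_p(V)$ holds for every $V$, because
\[
\rho(f)[\zeta_0,\dots,\zeta_k]=\frac1{2\pi i}\int_{\partial(2D_a)}\frac{f(z)\,dz}{(z-\zeta_0)\cdots(z-\zeta_k)} .
\]

(i) implies (ii). Let $q$ be given by Proposition \ref{pot}. If $b\in D_z$, then $D_b\subset3D_z$. Jensen's formula for $q$ on $4D_z$ therefore gives $\nu(D_z)\le\nu^*(3D_z)\lesssim p(z)$.

Take a maximal family $\{a_j\}$ such that the discs $\frac1{16}D_{a_j}$ are disjoint, and write $D_j=D_{a_j}$. The discs $\frac14D_j$ cover $\Omega$, and the family $\{D_j\}$ is locally finite with bounded overlap. So there is a smooth partition of unity $\{\chi_j\}$ with $\chi_j$ supported in $\frac12D_j$ and $\sum_j|\nabla\chi_j|\lesssim1/r\le e^{Cp}$.

Let $W\in\tilde A_p(V)$. Let $P_j$ be the polynomial of degree less than $\nu(D_j)$ which interpolates $W$ on $V\cap D_j$, with $P_j=0$ if this set is empty. By Newton's formula and \eqref{dd},
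\[
|P_j|\le e^{Bp(a_j)}\sum_{k<\nu(D_j)}2^k\le e^{Cp(a_j)}\qquad\text{on }D_j .
\]
If $z\in\frac12D_i\cap\frac12D_j$, then $\frac14D_z\subset D_i\cap D_j$, and Lemma \ref{schwarz} gives $|P_j(z)-P_i(z)|\le e^{v(z)+Cp(z)}$. Put $F=\sum_j\chi_jP_j$, so that $|F|\le e^{Cp}$. Writing $F-P_i=\sum_j\chi_j(P_j-P_i)$, we get
\begin{equation}\label{F}
|F-P_i|+|\bar\partial F|\le e^{v+Cp}\qquad\text{on }\tfrac12D_i .
\end{equation}

The function $q+v$ is subharmonic. For a large $C'$, the weight $\psi=2(q+v)+C'p$ satisfies $\int|\bar\partial F|^2e^{-\psi}<\infty$, by \eqref{F}, \eqref{q} and (a). By (H) there is $u$ with $\bar\partial u=\bar\partial F$ and $\int|u|^2e^{-2v-Cp}<\infty$. Since $v\le0$, the holomorphic function $f=F-u$ belongs to $A_p(\Omega)$. If $b\in V\cap\frac12D_i$, then \eqref{F} shows that $|f-P_i|^2|z-b|^{-2m_b}$ is integrable near $b$. So $f-P_i$ vanishes to order at least $m_b$ at $b$, and $\rho(f)=W$.

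\smallskip
(ii) implies (i). For $c\in\Omega\setminus V$, let $W_c$ be the Taylor data on $V$ of the function $e^{-\ell(c)}/(z-c)$. For a list $\zeta_0,\dots,\zeta_k$ in $D_a$,
\[
r(a)^k\,|W_c[\zeta_0,\dots,\zeta_k]|=\frac{e^{-\ell(c)}}{r(a)}\prod_{i=0}^k\frac{r(a)}{|\zeta_i-c|} .
\]
If $c\notin2D_a$, the product is at most $1$. If $c\in2D_a$, then $r(a)\le2r(c)$ and the product is at most $2^{\nu(D_a)}e^{\ell(c)}$. So all the $W_c$ satisfy \eqref{dd} with the same $B$. The data satisfying \eqref{dd} with this $B$ form the unit ball of a Banach space, to which Lemma \ref{unif} applies. Thus $W_c=\rho(f_c)$ with $|f_c|\le e^{Cp}$, uniformly in $c$.

The function $g_c(z)=e^{-\ell(c)}-(z-c)f_c(z)$ vanishes on $V$ with the given multiplicities, and $\ln|g_c(z)|\lesssim p(z)+p(c)$. Hence $q_c=\ln|g_c|-v$ extends to a subharmonic function with $\Delta q_c\ge2\pi\nu^*$. By Lemma \ref{schwarz}, there is $C_2$ independent of $c$ such that
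\[
q_c(z)\le C_2(p(z)+p(c)),\qquad q_c(c)=-\ell(c)-v(c)\ge-C_2p(c).
\]
Let $q$ be the upper semicontinuous regularization of $\sup_c(q_c-C_2p(c))$. Subtracting locally a continuous potential of $\nu^*$, we see that $q$ is subharmonic and $\Delta q\ge2\pi\nu^*$. We have $q\le C_2p$. We also have $q\ge-2C_2p$ outside $V$, and therefore everywhere by semicontinuity. Proposition \ref{pot} now gives \eqref{glob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Suppose that $V$ is interpolating. By Lemma \ref{unif} there are functions $f_a$, $a\in V$, with $|f_a|\le e^{Bp}$ for a fixed $B$, which vanish to order $m_b$ at each $b\ne a$ and satisfy
\[
f_a(z)=\bigl((z-a)/r(a)\bigr)^{m_a-1}+O(|z-a|^{m_a}).
\]
Jensen's formula on $8D_a$ gives
\[
(m_a-1)\ln8+\sum_{b\ne a}m_b\ln^+\frac{8r(a)}{|a-b|}\lesssim p(a).
\]
This proves \eqref{loc}, and also $\nu(4D_a)\lesssim p(a)$. If $D_z$ contains a point $a\in V$, then $D_z\subset4D_a$. Hence $\nu(D_z)\lesssim p(z)$ for all $z$. Since $w_{b,l}=W[b,\dots,b]$, with $l+1$ entries, and $m_b\lesssim p(b)$, we have
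\[
\tilde A_p(V)\subset A_p(V)=\rho(A_p(\Omega))\subset\tilde A_p(V).
\]
Theorem \ref{trace} then gives \eqref{glob}.

Conversely, assume \eqref{glob} and \eqref{loc}. By Theorem \ref{trace}, $\nu(D_z)\lesssim p(z)$, and it suffices to prove that $A_p(V)\subset\tilde A_p(V)$. Put $d_b=\min(r(b),\operatorname{dist}(b,V\setminus\{b\}))$. Then
\begin{equation}\label{db}
m_b\ln\frac{r(b)}{d_b}\lesssim p(b).
\end{equation}
Indeed, if $d_b=|b-b'|<r(b)$, then $r(b)\le2r(b')$, and we use \eqref{loc} at $b'$ together with $m_b\lesssim p(b)$.

Let $W\in A_p(V)$ and $T_b(z)=\sum_{l<m_b}w_{b,l}(z-b)^l$. For a list $\zeta_0,\dots,\zeta_k$ in $D_a$,
\[
W[\zeta_0,\dots,\zeta_k]=\sum_{b\in V\cap D_a}\frac1{2\pi i}\int_{|z-b|=d_b/2}\frac{T_b(z)\,dz}{(z-\zeta_0)\cdots(z-\zeta_k)} .
\]
On the circle around $b$ we have $|T_b|\le e^{Bp(b)}$, and $|z-b'|\ge|b-b'|/2$ for every other $b'\in V$. Since $r(a)\le2r(b)$, conditions \eqref{loc} and \eqref{db} give on this circle
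\[
\prod_{i=0}^k\frac{r(a)}{|z-\zeta_i|}\le4^{\nu(D_a)}\Bigl(\frac{r(b)}{d_b}\Bigr)^{m_b}e^{Ap(b)}\le e^{Cp(a)} .
\]
There are at most $\nu(D_a)\lesssim p(a)$ circles, each of radius at most $r(a)$. Hence $W$ satisfies \eqref{dd}.
\end{proof}

\end{document}
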